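\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\h{\mathfrak h}
\def\fu{\mathfrak u}
\def\bu{\boldsymbol{\mathfrak u}}
\def\bU{\boldsymbol{\mathcal U}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\OO{\mathcal O}
\def\M{\mathcal M_{1,1}}
\def\Mbar{\overline{\mathcal M}_{1,1}}
\def\Ss{\mathsf S}
\def\T{\mathsf T}
\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\e{\mathbf e}
\def\SL{\mathrm{SL}}
\def\DR{\mathrm{dR}}
\def\B{\mathrm B}
\def\an{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\per}{per}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
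\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[De Rham theorem for the relative completion of $\SL_2(\Z)$]{An Elementary Proof of the Algebraic de Rham Theorem for the Relative Completion of $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorems on the $\Q$-de Rham structure of the relative completion of $\SL_2(\Z)$. The universal connection is written in closed form, and its coefficients are monomials in $E_4$, $E_6$ and $\Delta^{\pm1}$. Its universality follows from a dimension count and the absence of modular forms of weight two or of negative weight. A rational gauge transformation then gives its logarithmic extension over the cusp.
\end{abstract}

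\maketitle
\tableofcontents

\section{Introduction}

The periods of the relative completion of $\Gamma=\SL_2(\Z)$ are Brown's multiple modular values \cite{mmv}. To write them as integrals one needs an explicit de Rham form of this group over $\Q$. Luo \cite{luo} constructed one. The purpose of this paper is to prove his two main theorems by a shorter and more elementary route.

The completion $\cG^\B$ of $\Gamma$ relative to $\Gamma\subset\SL_2(\Q)$ has reductive quotient $\SL_2$ and a prounipotent radical. Through the adjoint action, the Lie algebra of the radical defines a local system $\bu_\B$ on the moduli orbifold $\M^\an$ of elliptic curves. Let $(\bU,\nabla_\B)$ be the flat bundle $\bu_\B\otimes\OO$, studied by Hain \cite{hdr}, and let $\overline\bU$ be its canonical extension to $\Mbar^\an$. The following statements are Theorems 6.9 and 6.6 of \cite{luo}, the second together with Corollary 6.7 and Remark 6.8 there.

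\begin{theorem*}[Theorem \ref{bundle}]
Over $\Mbar$ there is an explicit bundle of Lie algebras with connection $(\overline\bu_\DR,\nabla_\DR)$, defined over $\Q$ and with a logarithmic pole at the cusp, such that
$$(\overline\bu_\DR,\nabla_\DR)\otimes_\Q\C\cong(\overline\bU,\nabla_\B).$$
\end{theorem*}

\begin{theorem*}[Theorem \ref{group}]
Let $x\in\M(\Q)$, or let $x$ be the tangent vector $\partial/\partial q$ at the cusp. The fiber of $\overline\bu_\DR$ at $x$ determines a $\Q$-group $\cG_x^\DR$, and monodromy induces an isomorphism $\cG^\B_x\times_\Q\C\cong\cG^\DR_x\times_\Q\C$.
\end{theorem*}

Luo keeps all poles logarithmic from the start, and so works in a \v Cech--de Rham complex. He finds a basis of its cohomology, using the Eichler--Shimura isomorphism and Deligne's algebraic de Rham theorem. He then solves a Maurer--Cartan equation by Chen's recursion \cite{chen}, and concludes with a cohomological criterion and a rigidity lemma of Hain. The comparison of groups also has a tannakian proof, due to Brown \cite[\S12]{mmv}. It rests on the Riemann--Hilbert correspondence and does not produce the connection.

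We use none of these results. The point is to treat the cusp last. On $\M$ the connection is $\nabla_0+\Omega$, where $\nabla_0$ is the Gauss--Manin connection and
$$\Omega=\Big(E_4\,\e_{2,0}+E_6\,\e_{4,0}+E_4^2\,\e_{6,0}+E_4E_6\,\e_{8,0}+\frac{E_4^6}{\Delta}\,\e_{10,-1}+E_4^3\,\e_{10,0}+\Delta\,\e_{10,1}+\cdots\Big)\frac{dq}q .$$
This form is linear in the free generators $\e_{n,j}$, and the connection is flat because $\M$ is a curve. One lemma (Lemma \ref{key}) shows that the monodromy functor is fully faithful. With a dimension count, the same lemma shows that it is essentially surjective. The poles at the cusp are then cancelled one at a time. We assume only textbook facts: the structure of the ring of modular forms, the amalgam decomposition of $\Gamma$, the representations of $\SL_2$, Tannaka duality, and the local theory of linear differential equations. A supplement (Section \ref{canonical}) shows that the result is independent of all choices, already over $\Q$.

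Several ingredients are known. Guerzhoy \cite{guerzhoy} showed that weakly holomorphic forms with pole order at most the dimension of the space of cusp forms give unique representatives modulo the Bol operator. Brown and Hain \cite{bh} identified the quotient with de Rham cohomology. The irreducible cases of Lemma \ref{key} and Proposition \ref{periods} amount to these results, and we reprove them. Brown \cite[\S4]{ihara} notes that such forms can index the generators of the de Rham Lie algebra, and Matthes \cite{matthes} studies their iterated primitives. For the unipotent completion of an affine curve, a universal connection linear in the generators appears in Kim \cite{kim}. Its logarithmic extension is treated by Hadian \cite{hadian} and computed by Beacom \cite{beacom}. Our construction is the relative analogue of theirs.

\part{Background}

\section{The Moduli Space and its Rings of Modular Forms}\label{rings}

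Let $\h$ be the upper half plane, $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Let $E_k$ be the Eisenstein series with constant term $1$, and $\Delta=(E_4^3-E_6^2)/1728$. The ring of holomorphic modular forms with rational coefficients is $M=\Q[E_4,E_6]$, graded by weight. It vanishes in weight $2$ and in negative weights.

The stack $\Mbar$ over $\Q$ is the quotient of $\operatorname{Spec}M-\{0\}$ by $\mathbb G_m$. The graded rings
$$M^!=M[\Delta^{-1}],\qquad M^{(0)}=M[E_4^{-1}],\qquad M^{(1)}=M[E_6^{-1}],\qquad M^{(01)}=M[E_4^{-1},E_6^{-1}]$$
define the open substacks $\M$, $U_0$, $U_1$ and $U_{01}=U_0\cap U_1$. Both $U_0$ and $U_1$ contain the cusp, and they form the cover of $\Mbar$ used in \cite{luo}. A vector bundle on one of these opens is a finitely generated projective graded module over its ring.

A $1$-form with at most a logarithmic pole at the cusp is $f\,dq/q$, with $f$ of weight $2$ in the relevant ring. From now on we omit the factor $dq/q$. A connection thus takes sections of weight $0$ to sections of weight $2$.

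We record two facts.
\begin{enumerate}
\item[(M1)] For $*=0,1,01$, a homogeneous element of $M^{(*)}[\Delta^{-1}]$ with no pole at $q=0$ lies in $M^{(*)}$. This holds because every cusp form is divisible by $\Delta$.
\item[(M2)] Each of $M^{(0)}$ and $M^{(1)}$ contains a monomial $E_4^aE_6^b$ of any given even weight. Its constant term is $1$.
\end{enumerate}

\section{Vector Bundles and the Gauss--Manin Connection}

\subsection{The bundle attached to a representation}
Let $H=\Q\Ss\oplus\Q\T$ and $R=\SL(H)$. Modules over algebraic groups are finite dimensional, over $\Q$ or $\C$. Let $t(\lambda)\in R$ send $\Ss,\T$ to $\lambda\Ss,\lambda^{-1}\T$. An $R$-module $V$ is the sum of weight spaces $V_j$, on which $t(\lambda)=\lambda^j$. The graded module $M^!\otimes V$ defines a vector bundle $\cV$ on $\M$. We write $(M^!\otimes V)_k$ for its part of total weight $k$.

For a holomorphic function $s:\h\to V_\C$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, put
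$$(s|_k\gamma)(\tau)=(c\tau+d)^{-k}\,t(c\tau+d)\,s(\gamma\tau).$$
Let $\cA_k(V)$ be the space of invariants. So $s\in\cA_k(V)$ means that the $V_j$-component of $s$ transforms with weight $k-j$. \emph{No condition is imposed at the cusp.} The elements with at most a pole at $q=0$ form $(M^!\otimes V_\C)_k$.

Define
\begin{equation}\label{gm}
\nabla_0=D+A,\qquad A=\Ss\partial_\T+\frac{E_2}{12}(\Ss\partial_\Ss-\T\partial_\T)-\frac{E_4}{144}\,\T\partial_\Ss .
\end{equation}
Since $A$ takes values in the Lie algebra of $R$, it acts on every $V$. For $V=H$, this is the Gauss--Manin connection on the relative de Rham cohomology $\cH$ of the universal elliptic curve, as written in \cite[\S2.6]{bh} and \cite[\S3.1]{luo}.

The part of $\nabla_0$ that preserves $V_j$ is the Serre derivative $D+jE_2/12$ in weight $-j$. Hence $\nabla_0(s|_0\gamma)=(\nabla_0s)|_2\gamma$. For the same reason $\nabla_0$ maps $(M'\otimes V)_0$ to $(M'\otimes V)_2$ whenever $M'$ is obtained from $M$ by inverting homogeneous elements.

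\subsection{The local system}
Put $\Y=\Ss-\frac{E_2}{12}\T$ and $\X=\tau\Y-\frac1{2\pi i}\T$. Ramanujan's identity $12DE_2=E_2^2-E_4$ gives
\begin{equation}\label{frame}
\nabla_0\T=\Y,\qquad\nabla_0\Y=0,\qquad\nabla_0\X=0 .
\end{equation}
The transformation law of $E_2$ gives $\X|_0\gamma=a\X+b\Y$ and $\Y|_0\gamma=c\X+d\Y$. We let $\Gamma$ act on functions on the left, by $\gamma s=s|_0\gamma^{-1}$. Then $H_\B=\Q\X\oplus\Q\Y$ is isomorphic to the standard representation of $\Gamma$.

\begin{lemma}\label{pole}
The value $N$ of $A$ at $q=0$ is nilpotent on $V$. If $s\in\cA_0(V)$ and $\nabla_0s=O(q^{-d})$ for an integer $d\ge0$, then $s=O(q^{-d})$.
\end{lemma}
\begin{proof}
The function $B=\exp(-\frac{E_2}{12}\T\partial_\Ss)$ is holomorphic on $|q|<1$, with values in $R(\C)$. It sends $\Ss,\T$ to $\Y,\T$. By \eqref{frame}, $B^{-1}\nabla_0B=D+\Ss\partial_\T$ on $H$, hence on every $V$. In particular $N$ is conjugate to $\Ss\partial_\T$. Expand $B^{-1}s=\sum_{m\in\Z}a_mq^m$. For $m<-d$ we get $(m+\Ss\partial_\T)a_m=0$. As $m\ne0$, this forces $a_m=0$.
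\end{proof}

\part{De Rham Theory for the Relative Completion}

\section{The Universal Connection and its Cohomology}

\subsection{The connection form $\Omega$}
For even $n\ge2$, define $d_n\geq0$ by
$$n+2=12d_n+r_n,\qquad r_n\in\{0,4,6,8,10,14\}.$$
For $|j|\le d_n$ the even number $n+2-12j$ is nonnegative and different from $2$. So there is a unique monomial of weight $n+2$ of the form
$$f_{n,j}=\Delta^jE_4^aE_6^b,\qquad a\ge0,\quad b\in\{0,1\}.$$
Let $W_n$ be the $\Q$-span of these monomials. Since $f_{n,j}=q^j+\cdots$, we have $\dim W_n=2d_n+1$, and all elements of $W_n$ are $O(q^{-d_n})$.

Grade the free Lie algebra on $\bigoplus_nW_n^*\otimes S^nH$ by giving the $n$-th summand degree $n$. Its piece $\fu(k)$ of degree $k$ is a finite dimensional $R$-module, all of whose weights are even. Set
$$\fu=\prod_k\fu(k),\qquad\cU=\exp\fu,\qquad\cG=R\ltimes\cU .$$
Constructions involving $\fu$ are made on the nilpotent quotients $\fu/\fu(>k)$, followed by passage to the limit. With $f_{n,j}^*$ the dual basis of $W_n^*$, define
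\begin{equation}\label{omega}
\Omega=\sum_{n,j}f_{n,j}\,\e_{n,j}\in(M^!\otimes\fu)_2,\qquad\e_{n,j}=f_{n,j}^*\otimes\T^n .
\end{equation}
For each $\cG$-module $V$ we obtain a connection
$$\nabla=\nabla_0+\Omega$$
on $\cV$. This construction commutes with tensor products and duals.

For an $R$-module $V$, put
$$W(V)=\bigoplus_nW_n\otimes\{v\in V_{-n}:\T\partial_\Ss v=0\}\ \subset\ (M^!\otimes V)_2 .$$
The space in braces is $\Hom_R(S^nH,V)$, by evaluation at $\T^n$. Thus $W$ is an exact functor. Since $\fu$ is free, we have the following description of $\cG$-modules.
\begin{enumerate}
\item[$(*)$] To extend the action of $R$ on $V$ to $\cG$ is to give an element $\Omega_V\in W(\End V)$ that strictly lowers some finite filtration of $V$ by $R$-submodules. The element $\Omega_V$ is the image of $\Omega$.
\end{enumerate}
The irreducible $\cG$-modules are the $S^nH$, $n\ge0$, with $\Omega_V=0$.

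\subsection{The main lemma}
In the rest of this section $V$ is a complex $\cG$-module.

\begin{lemma}\label{key}
If $s\in\cA_0(V)$ and $\nabla s\in W(V)$, then $s$ is a constant in $V^R$.
\end{lemma}
\begin{proof}
First let $V=S^nH_\C$, so that $\nabla=\nabla_0$. If $n=0$, then $W(V)=0$ and $s$ is constant. If $n$ is odd, invariance under $-1\in\Gamma$ gives $s=0$. Otherwise write $s=\sum_{l=0}^ns_l\Ss^l\T^{n-l}$. By hypothesis $\nabla_0s=f\T^n$ with $f=O(q^{-d_n})$. Lemma \ref{pole} shows that $\Delta^{d_n}s_n$ is a holomorphic modular form. Its weight $12d_n-n=2-r_n$ is $2$ or negative, so $s_n=0$. For $1\le l\le n$, the coefficient of $\Ss^l\T^{n-l}$ in $\nabla_0s$ is
$$(n-l+1)s_{l-1}+\Big(D+\frac{2l-n}{12}E_2\Big)s_l-\frac{l+1}{144}E_4\,s_{l+1}=0,$$
where $s_{n+1}=0$. Descending induction on $l$ gives $s=0$.

In general we argue by induction on $\dim V$. Let $V'\subset V$ be an irreducible submodule. The image of $s$ in $V/V'$ is an $R$-invariant constant. Lift it to $v\in V^R$. Then $\nabla_0v=0$. Also $\Omega v\in W(V)$, because evaluation at $v$ is an $R$-equivariant map $\End V\to V$. So $s-v$ lies in $\cA_0(V')$, and
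$$\nabla(s-v)=\nabla s-\Omega v\in W(V)\cap\cA_2(V')=W(V').$$
By the irreducible case, $s-v$ is an $R$-invariant constant.
\end{proof}

\subsection{Cohomology}
Let $L(V)$ be the $\Gamma$-module of holomorphic solutions $s:\h\to V$ of $\nabla s=0$. Since $\h$ is simply connected, evaluation at any point is a linear isomorphism $L(V)\to V$. So $L$ is an exact tensor functor. By \eqref{frame}, $L(S^nH_\C)=S^nH_\B\otimes\C$.

Given $\omega\in\cA_2(V)$, solve $\nabla F=\omega$ on $\h$. The cocycle $\gamma\mapsto\gamma F-F$ takes values in $L(V)$. Its class $\per(\omega)\in H^1(\Gamma,L(V))$ does not depend on $F$, and it vanishes exactly when $\omega\in\nabla\cA_0(V)$.

\begin{proposition}\label{periods}
We have $L(V)^\Gamma=V^\cG$, and $\per:W(V)\to H^1(\Gamma,L(V))$ is surjective.
\end{proposition}
\begin{proof}
Write $L=L(V)$. By Lemma \ref{key}, the sequence
\begin{equation}\label{seq}
0\to L^\Gamma\to V^R\xrightarrow{\ \Omega\ }W(V)\xrightarrow{\ \per\ }H^1(\Gamma,L)
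\end{equation}
is exact. A vector of $V^R$ killed by $\Omega$ is killed by each $\e_{n,j}$, hence by their $R$-translates, hence by $\fu$. This proves the first claim. For the second it suffices, by \eqref{seq}, to show that
\begin{equation}\label{euler}
\dim H^1(\Gamma,L)-\dim L^\Gamma=\dim W(V)-\dim V^R .
\end{equation}

The group $\Gamma$ is an amalgam $C_4*_{C_2}C_6$ of cyclic groups \cite{serre}. Its Mayer--Vietoris sequence is
$$0\to L^\Gamma\to L^{C_4}\oplus L^{C_6}\to L^{C_2}\to H^1(\Gamma,L)\to0 .$$
So the left side of \eqref{euler} equals $\dim L^{C_2}-\dim L^{C_4}-\dim L^{C_6}$. Both sides are therefore additive in exact sequences, and we may take $V=S^nH_\C$.

For $n=0$ both sides are $-1$, and for odd $n$ both are $0$. Let $n\ge2$ be even. A generator of $C_m$ has eigenvalues $\zeta^{n},\zeta^{n-2},\dots,\zeta^{-n}$ on $L$, where $\zeta$ is a primitive $m$-th root of unity. So \eqref{euler} reads
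$$(n+1)-\big(2\lfloor n/4\rfloor+1\big)-\big(2\lfloor n/6\rfloor+1\big)=2d_n+1 .$$
For $n=2,4,\dots,12$ both sides take the values $1,1,1,1,3,1$. Both increase by $2$ when $n$ increases by $12$.
\end{proof}

\section{$\Q$-structures and the Comparison Theorems}

\subsection{The Betti $\Q$-structure}
We use the tannakian definition of relative completion \cite[\S3]{hdr}. For $K=\Q$ or $\C$, let $\cC_K$ be the category of finite dimensional $K[\Gamma]$-modules whose composition factors are among the $S^nH_\B\otimes K$. The completion $\cG^\B_K$ is the group of tensor automorphisms of the forgetful functor on $\cC_K$. Its coordinate ring is the algebra of functions $\Gamma\to K$ spanned by the matrix coefficients of $\cC_K$. We write $\cG^\B=\cG^\B_\Q$.

The base change property
\begin{equation}\label{base}
\cG^\B_\C=\cG^\B\times_\Q\C
\end{equation}
is standard \cite[\S3.3]{hdr}. Here is a direct argument. An object $E$ of $\cC_\C$ of length $\ell$ has a basis in which $\Gamma$ acts by block triangular matrices, with $\ell$ rational diagonal blocks $S^nH_\B$. The entries of any $\gamma$ are then rational polynomials of degree less than $\ell$ in the entries of the generators of $C_4$ and $C_6$. Hence the basis generates a $\Q[\Gamma]$-module $E_0$ of finite dimension. Intersecting with the filtration of $E$ shows that $E_0\in\cC_\Q$. As $E$ is a quotient of $E_0\otimes\C$, the map $\OO(\cG^\B)\otimes\C\to\OO(\cG^\B_\C)$ is surjective. It is injective because linearly independent $\Q$-valued functions stay independent over $\C$.

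\begin{proposition}\label{equiv}
The functor $L:\Rep_\C(\cG)\to\cC_\C$ is an equivalence of tensor categories.
\end{proposition}
\begin{proof}
Full faithfulness is the first claim of Proposition \ref{periods}, applied to $\Hom(V'',V')$. The simple objects are in the essential image. By induction on length, it remains to realize every extension of $L(V'')$ by $L(V')$. These are classified by $H^1(\Gamma,L(\Hom(V'',V')))$.

Let $w\in W(\Hom(V'',V'))$. By $(*)$, the matrix
\begin{equation}\label{block}
\Omega_V=\begin{pmatrix}\Omega_{V'}&w\\0&\Omega_{V''}\end{pmatrix}
\end{equation}
makes the $R$-module $V=V'\oplus V''$ a $\cG$-module. If $\nabla F=w$, then $s\mapsto(-Fs,s)$ is a linear section of $L(V)\to L(V'')$. So the extension $L(V)$ has class $-\per(w)$. By Proposition \ref{periods}, every class has this form.
\end{proof}

\subsection{Extension over the cusp}
Let $g=\exp\varphi$, with $\varphi$ a $\fu$-valued section of weight $0$. Then $g^{-1}\circ(\nabla_0+\Omega)\circ g=\nabla_0+\Omega^g$, where
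\begin{equation}\label{gauge}
\Omega^g=g^{-1}\Omega g+g^{-1}\nabla_0(g)=e^{-\ad\varphi}\,\Omega+\frac{1-e^{-\ad\varphi}}{\ad\varphi}\,\nabla_0\varphi .
\end{equation}
Here $\nabla_0(g)=Dg+[A,g]$. The same formula applies to any $\fu$-valued form in place of $\Omega$.

\begin{proposition}\label{cusp}
For $i=0,1$ there is $g_i\in\exp(M^{(i)}[\Delta^{-1}]\otimes\fu)_0$ such that $\Omega^{(i)}:=\Omega^{g_i}$ lies in $(M^{(i)}\otimes\fu)_2$. On every $\cG$-module, $\nabla_0+\Omega^{(i)}$ has nilpotent residue at the cusp. The element $g=g_0^{-1}g_1$ lies in $\exp(M^{(01)}\otimes\fu)_0$, and
\begin{equation}\label{glue}
\Omega^{(0)}=-\nabla_0(g)\,g^{-1}+g\,\Omega^{(1)}g^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
We remove the poles in order of degree. Suppose that the current form has no pole in degrees below $k$, and that its part of degree $k$ is $cq^{-m}+\cdots$, with $m\ge1$ and $c\in\fu(k)$. Since $N$ is nilpotent, we can put
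$$b=(m-N)^{-1}c\in\fu(k).$$
Multiply each weight component of $b$ by $\Delta^{-m}$ and by the monomial from (M2) that makes the total weight $0$. The sum is an element $\varphi=bq^{-m}+\cdots$ of $(M^{(i)}[\Delta^{-1}]\otimes\fu(k))_0$. By \eqref{gauge}, transforming by $\exp\varphi$ changes nothing in degrees below $k$. In degree $k$ it adds
$$\nabla_0\varphi=(N-m)b\,q^{-m}+\cdots=-cq^{-m}+\cdots .$$
So at most $m$ such steps remove the pole in degree $k$. The ordered product $g_i$ of all the factors $\exp\varphi$ converges, since each degree contributes finitely many. By (M1), $\Omega^{g_i}$ has coefficients in $M^{(i)}$.

The residue $N_i=N+\Omega^{(i)}|_{q=0}$ acts as $N$ on irreducible $\cG$-modules. It is therefore nilpotent on every $\cG$-module $V$. Equation \eqref{glue} is a restatement of $(\Omega^{(0)})^g=\Omega^{(1)}$. On $V$ it says
$$Dg+(A+\Omega^{(0)})g-g(A+\Omega^{(1)})=0 .$$
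If $cq^{-m}$ is the leading term of the matrix $g$, then
\begin{equation}\label{lead}
mc=N_0c-cN_1 .
\end{equation}
The operator $c\mapsto N_0c-cN_1$ is nilpotent, so $m=0$. Thus $g$ has no pole on any $V$, and neither has $\log g$, which is a polynomial in $g$. Now apply (M1).
\end{proof}

For a $\cG$-module $V$ over $\Q$, glue $(M^{(0)}\otimes V,\nabla_0+\Omega^{(0)})$ and $(M^{(1)}\otimes V,\nabla_0+\Omega^{(1)})$ over $U_{01}$ by means of $g$. We get a vector bundle $\overline\cV$ on $\Mbar$ with a logarithmic connection, both defined over $\Q$. The maps $g_0$ and $g_1$ identify its restriction to $\M$ with $(\cV,\nabla)$.

Applied to the adjoint representation $\fu$, this defines
$$(\overline\bu_\DR,\nabla_\DR).$$
In the notation of \cite[\S6.6]{luo}, $\nabla_\DR=\nabla_0+\widetilde\Omega$ with $\widetilde\Omega=(\Omega^{(0)},\Omega^{(1)};g-1)$. The restriction $\bu_\DR$ to $\M$ is $M^!\otimes\fu$ with the connection $\nabla_0+\ad\Omega$.

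\begin{example}
The first pole of $\Omega$ is the simple pole of $(E_4^6/\Delta)\,\e_{10,-1}$, in degree $10$. We have $N\T=\Ss-\T/12$ and $N^2\T=0$. One step removes this pole, with
$$b=f_{10,-1}^*\otimes\sum_{l=0}^{10}\frac{10!}{(10-l)!}\Big(\Ss-\frac{\T}{12}\Big)^l\,\T^{10-l}.$$
\end{example}

\subsection{The $\Q$-de Rham structure}
Let $x\in\M(\Q)$. A Weierstrass equation over $\Q$ represents $x$ by a ring homomorphism $x:M^!\to\Q$, and so identifies the fiber $\cV_x$ with $V$. For $x=\partial/\partial q$, let $\cV_x$ be the fiber of $\overline\cV$ at the cusp $E_4=E_6=1$. The chart $U_0$ identifies it with $V$. In both cases put
$$\cG_x^\DR=\SL(\cH_x)\ltimes\exp(\overline\bu_{\DR,x}).$$
This is a proalgebraic group over $\Q$, and the identifications just made carry it to $\cG$. Let $\cG_x^\B$ be the relative completion of $\pi_1(\M^\an,x)$.

\begin{theorem}\label{group}
For $x\in\M(\Q)$ and for $x=\partial/\partial q$, monodromy is a homomorphism $\pi_1(\M^\an,x)\to\cG_x^\DR(\C)$, and it induces an isomorphism
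$$\Theta_x:\cG^\B_x\times_\Q\C\xrightarrow{\ \sim\ }\cG^\DR_x\times_\Q\C .$$
\end{theorem}
\begin{proof}
For $x\in\M(\Q)$, choose $\tau_0\in\h$ and $\lambda\in\C^\times$ with $x(f)=\lambda^kf(\tau_0)$ for all $f\in M^!$ of weight $k$. This choice identifies $\pi_1(\M^\an,x)$ with $\Gamma$. The value at $x$ of a solution $s\in L(V)$ is
$$c_x(s)=t(\lambda)^{-1}s(\tau_0)\in V.$$

For $x=\partial/\partial q$, the imaginary axis identifies $\pi_1(\M^\an,x)$ with $\Gamma$. Since $N_0$ is nilpotent, Frobenius' method gives a fundamental solution $\Psi(q)e^{-2\pi i\tau N_0}$ of $\nabla_0+\Omega^{(0)}$, with $\Psi$ holomorphic near $0$ and $\Psi(0)=1$. The value of $s$ at $x$ is the regularized limit
$$c_x(s)=\lim_{\tau\to i\infty}e^{2\pi i\tau N_0}\,g_0(\tau)^{-1}s(\tau).$$

In both cases $c_x:L(V)\to V$ is bijective, natural in $V$, and compatible with tensor products. So the equivalence of Proposition \ref{equiv} matches the forgetful functors of the two categories. An affine group scheme over a field is the group of tensor automorphisms of the forgetful functor on its representations \cite[Prop.~2.8]{dm}. With \eqref{base}, this gives the isomorphism $\Theta_x$. It satisfies
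\begin{equation}\label{mono}
c_x(\gamma s)=\Theta_x(\gamma)\,c_x(s),
\end{equation}
which says that $\Theta_x(\gamma)$ is the monodromy of $\gamma$.
\end{proof}

Recall the definition of the canonical extension \cite[II.5.2]{deligne}. A flat bundle on a punctured disc with unipotent monodromy has a unique extension on which the connection has a logarithmic pole with nilpotent residue. This extension is functorial.

\begin{theorem}\label{bundle}
The bundle $\overline\bu_\DR$ and the connection $\nabla_\DR=\nabla_0+\widetilde\Omega$ are defined over $\Q$, and $\nabla_\DR$ has a logarithmic pole with nilpotent residue at the cusp. There is an isomorphism of bundles of Lie algebras with connection
$$(\overline\bu_\DR,\nabla_\DR)\otimes_\Q\C\cong(\overline\bU,\nabla_\B).$$
\end{theorem}
\begin{proof}
The first sentence follows from Proposition \ref{cusp}. Fix a base point $x$, and let $\fu^\B$ be the Lie algebra of the prounipotent radical of $\cG^\B$. The isomorphism $\Theta_x$ preserves prounipotent radicals, so it induces an isomorphism $d\Theta_x:\fu^\B_\C\to\fu_\C$. This carries $\Ad\gamma$ to $\Ad\Theta_x(\gamma)$. By \eqref{mono},
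$$c_x^{-1}\circ d\Theta_x:\fu^\B_\C\longrightarrow L(\fu_\C)$$
is a $\Gamma$-equivariant isomorphism of Lie algebras. In other words, $\bu_\B\otimes\C$ is the local system of horizontal sections of $\bu_\DR$. This gives the isomorphism over $\M^\an$. By the first sentence, $\overline\bu_\DR\otimes\C$ is the canonical extension of its restriction to $\M^\an$. So the isomorphism extends over the cusp.
\end{proof}

\subsection{Independence of choices}\label{canonical}
The two main theorems are now proved. We add that the construction is intrinsic. Let $\cC^\DR$ be the category of vector bundles with connection on $\M$, over $\Q$, that are iterated extensions of the $(S^n\cH,\nabla_0)$.

\begin{proposition}\label{dr}
The functor $V\mapsto(\cV,\nabla)$ is a tensor equivalence $\Rep_\Q(\cG)\to\cC^\DR$. Hence $\cG_x^\DR$ is the tannakian fundamental group of $\cC^\DR$ at $x$.
\end{proposition}
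\begin{proof}
Full faithfulness follows from the first claim of Proposition \ref{periods}. We next show that
\begin{equation}\label{span}
(M^!\otimes V)_2=W(V)+\nabla(M^!\otimes V)_0 .
\end{equation}
By Proposition \ref{periods}, any $\omega$ on the left is $w+\nabla F$, with $w\in W(V_\C)$ and $F\in\cA_0(V)$. Split $V$ into $R$-submodules so that $\Omega_V$ is strictly triangular. Apply Lemma \ref{pole} to the components of $\nabla_0F=\omega-w-\Omega F$, one after another. It shows that $F$ has at most a pole at the cusp, so $F\in(M^!\otimes V)_0\otimes\C$. Applying a $\Q$-linear retraction $\C\to\Q$ to $w$ and $F$ gives \eqref{span}.

An extension of $(\cV'',\nabla)$ by $(\cV',\nabla)$ splits as a graded module, because $M^!\otimes V''$ is free. Its connection then has an off-diagonal block $\omega\in(M^!\otimes\Hom(V'',V'))_2$. Changing the splitting by $F$ changes $\omega$ by $\nabla F$. By \eqref{span} we can reach the form \eqref{block}. Induction on length finishes the proof.
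\end{proof}

For $V=S^nH$, equation \eqref{span} and Lemma \ref{key} identify $W_n$ with $H^1_\DR(\M,S^n\cH)$. Thus $\fu$ has the same generators as in \cite{luo}, and $\Omega$ represents the identity maps of these cohomology groups. The connection data in \cite[\S\S6.5--6.6]{luo} depend on choices. The next statement shows that any data of the kind described there give the bundle constructed here.

\begin{corollary}
Suppose that $\Xi^{(i)}\in(M^{(i)}\otimes\fu)_2$ and $h\in\exp(M^{(01)}\otimes\fu)_0$ satisfy \eqref{glue} in place of $\Omega^{(i)}$ and $g$. Suppose that modulo $[\fu,\fu]$ they represent the same de Rham class as $\Omega$. Then the bundle of Lie algebras with connection that they define is isomorphic over $\Q$ to $(\overline\bu_\DR,\nabla_\DR)$.
\end{corollary}
\begin{proof}
Gluing gives a tensor functor $\Phi:\Rep_\Q(\cG)\to\cC^\DR$ that agrees with $V\mapsto\cV$ on $\Rep_\Q(R)$. The fiber of $\Phi(V)$ at a rational point of $U_0\cap\M$ is $V$. By Proposition \ref{dr} and Tannaka duality \cite[Cor.~2.9]{dm}, $\Phi(V)$ is the bundle attached to $\alpha^*V$, for an endomorphism $\alpha$ of $\cG$ that induces the identity on $R$.

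The hypothesis on the class says that $\alpha^*$ is the identity on each $\operatorname{Ext}^1_\cG(\Q,S^nH)=\Hom_R(\fu^{\mathrm{ab}},S^nH)$. So $d\alpha$ is the identity on $\fu^{\mathrm{ab}}$, and hence on the graded pieces of the lower central series. Thus $d\alpha:\fu\to\alpha^*\fu$ is a $\cG$-equivariant isomorphism, and $\bu_\DR\cong\Phi(\fu)$. Both connections have nilpotent residue at the cusp. By the argument at \eqref{lead}, neither this isomorphism nor its inverse has a pole there.
\end{proof}

\part{Application to Periods}

\section{Iterated Integrals of Weakly Holomorphic Modular Forms}

Since $\Omega$ is linear in the generators, the comparison isomorphism has a simple formula. Let $x\in\M(\Q)$, with $\tau_0$ and $\lambda$ as in the proof of Theorem \ref{group}. Let $\X_0,\Y_0\in H_\C$ be the values of $\X,\Y$ at $\tau_0$, and put
$$\omega(\tau)=\sum_{n,j}(2\pi i)^{n+1}f_{n,j}(\tau)\;f_{n,j}^*\otimes(\tau\Y_0-\X_0)^n\,d\tau .$$

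Let $P(\tau)\in R(\C)$ send $\X_0,\Y_0$ to $\X(\tau),\Y(\tau)$. Then $P^{-1}\T=2\pi i(\tau\Y_0-\X_0)$. The substitution $s=PI\,s(\tau_0)$ therefore turns $\nabla s=0$ into $dI=-\omega I$. The solution with $I(\tau_0)=1$ is Chen's series \cite{chen}
$$I(\tau)=\sum_{r\ge0}(-1)^r\int_{\tau_0\le\tau_1\le\dots\le\tau_r\le\tau}\omega(\tau_r)\cdots\omega(\tau_1)\ \in\ \cU(\C),$$
where the points are ordered along any path in $\h$ from $\tau_0$ to $\tau$. Let $\rho(\gamma)\in R(\C)$ act on $\X_0,\Y_0$ as $\gamma$ acts on $\X,\Y$. Then \eqref{mono} becomes
$$\Theta_x(\gamma)=t(\lambda)^{-1}\,\rho(\gamma)\,I(\gamma^{-1}\tau_0)\,t(\lambda).$$
So the prounipotent part of the comparison isomorphism is given, in every length, by iterated Eichler integrals of the monomials $f_{n,j}$. These forms are holomorphic on $\h$, so the integrals are homotopy invariant without correction terms.

\end{document}
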